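\documentclass{scrartcl}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\begin{document}
\title{Brownian motion conditioned to keep an additive functional below a curve of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Brownian motion is conditioned on $\int_0^tQ(W_s)\,\D s\le f(t)$ for all $t\le T$, where $Q$ is a confining potential and $f$ is any nondecreasing function of linear order. We prove that the conditioned laws converge as $T\to\infty$. At late times, the limit behaves like the ground-state diffusion selected by $\liminf f(t)/t$. For $Q(y)=y^2$ and linear $f$, we identify the limit, which solves a problem of Aurzada, Lifshits and Schickentanz on the running $L_2$-norm.
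\end{abstract}

\section{Introduction and main results}

What does a Brownian motion look like if it has to obey a constraint forever? Doob~\cite{Doo} answered this for paths that stay positive, and Knight~\cite{Kni} for paths that stay in a bounded interval. Our point of departure is an $L_2$-analogue of Knight's result, due to Aurzada, Lifshits and Schickentanz~\cite[Theorem~2]{ALS}:

\begin{thm}\label{thmALS}
Let $\theta>0$. As $T\to\infty$, a Brownian motion $W$ started at $x$ and conditioned on $\int_0^TW_s^2\,\D s\le\theta T$ converges weakly to the Ornstein--Uhlenbeck process $\D X_t=\D B_t-\frac1{2\theta}X_t\,\D t$, $X_0=x$.
\end{thm}

Two problems are posed in~\cite[Section~6]{ALS}. One is to replace $y^2$ by a general potential. Schmidt~\cite{Sch} solved it in every dimension, and other variants of Theorem~\ref{thmALS} appear in~\cite{ADW,ALW}. In all these papers, the functional is inspected only once, at time~$T$. The other problem is to require $\int_0^tW_s^2\,\D s\le\theta t$ for \emph{all} $t\le T$, in analogy with the constraints on local time in~\cite{BB,KS}. To our knowledge, it has remained open. We solve it here for general potentials, with $\theta t$ replaced by an arbitrary nondecreasing function of linear order.

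Let $W$ be the canonical process on $\mathcal C([0,\infty))$, with filtration $(\FF_t)$, and let $\p_x$ be the law of Brownian motion started at $x\in\R$. Put
$$I_t:=\int_0^tQ(W_s)\,\D s,\qquad E_T:=\{I_t\le f(t)\text{ for all }t\le T\},\qquad E_\infty:=\bigcap_TE_T.$$
We assume throughout:
\begin{itemize}
\item[(Q)] $Q:\R\to[0,\infty)$ is locally Lipschitz, $Q'\neq0$ a.e., $Q(0)=0$, and $Q(y)\to\infty$ as $|y|\to\infty$.
\item[(F)] $f:[0,\infty)\to[0,\infty)$ is nondecreasing, $\p_x(E_T)>0$ for some $T>0$, and
$$0<\theta:=\liminf_{t\to\infty}\frac{f(t)}t\le\limsup_{t\to\infty}\frac{f(t)}t<\infty.$$
\end{itemize}
For $\gamma>0$, let $\lambda(\gamma)$ be the smallest eigenvalue of $H_\gamma:=-\frac12\frac{\D^2}{\D y^2}+\gamma Q$, with $L_2$-normalized eigenfunction $\phi_\gamma>0$. Let $\p^\gamma_y$ be the law of the ground-state diffusion $\D X_t=\D B_t+(\phi_\gamma'/\phi_\gamma)(X_t)\,\D t$, $X_0=y$. There is a unique $\beta>0$ with $\lambda'(\beta)=\theta$. We abbreviate $\lambda:=\lambda(\beta)$ and $\phi:=\phi_\beta$.

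\begin{thm}\label{thmMain}
There is a probability measure $\mu$ on $\mathcal C([0,\infty))$ such that, as $T\to\infty$,
$$\p_x(\,\cdot\mid E_T)\to\mu\qquad\text{in total variation on every }\FF_t.$$
It has the following properties.
\begin{itemize}
\item[(a)] $\mu$-almost surely, $I_t/t\to\theta$ and $f(t)-I_t\to\infty$.
\item[(b)] For every $L>0$, the law of $(W_{s+t})_{t\le L}$ under $\mu$ converges in total variation, as $s\to\infty$, to that of the stationary ground-state diffusion with parameter $\beta$.
\item[(c)] If $\p_x^\beta(E_\infty)>0$, then $\mu=\p^\beta_x(\,\cdot\mid E_\infty)$. Otherwise, $\mu$ and $\p_x^\beta$ are mutually singular.
\end{itemize}
\end{thm}

No smoothness or convexity of $f$ is needed, and $f(t)/t$ may oscillate. For instance, $f$ may be a staircase with steps at the times $4^j$. The limit nevertheless exists along all $T$, and its late-time behaviour depends on $f$ only through $\theta$.

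For the running $L_2$-norm, the limit can be written down. The problem of~\cite{ALS} is the case $z_0=0$ of the next theorem.

\begin{thm}\label{thmL2}
Let $Q(y)=y^2$ and $f(t)=z_0+\theta t$, where $z_0>0$, or $z_0=0$ and $x^2<\theta$. Then $\p^\beta_y$ is the law of the Ornstein--Uhlenbeck process from Theorem~\ref{thmALS}, started at $y$. For $z\ge0$, put
$$\tau_z:=\inf\{t:I_t>z+\theta t\},\qquad V(y,z):=z-\theta y^2+\theta\,\E^\beta_y\big[W_{\tau_z}^2\big].$$
Then $0<V(x,z_0)<\infty$ and
$$\frac{\D\mu}{\D\p_x^\beta}\bigg|_{\FF_t}=\1_{E_t}\,\frac{V(W_t,f(t)-I_t)}{V(x,z_0)}.$$
Under $\mu$, the processes $\big((\theta nt-I_{nt})/\sqrt{4\theta^3n}\big)_{t\ge0}$ converge weakly, as $n\to\infty$, to a three-dimensional Bessel process started at $0$.
\end{thm}

So the conditioned process leaves an amount of order $\sqrt t$ of its budget unused. Theorem~\ref{thmL2} parallels the results of Bertoin and Doney~\cite{BD} on random walks conditioned to stay nonnegative. Harmonic functions such as $V$ were constructed for centered Markov walks in~\cite{GLL} and for additive functionals of diffusions in~\cite{BBT}. These works treat constant boundaries. Moving boundaries of at most square-root order are treated, for centered random walks, in~\cite{DSW,DSTW}.

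\medskip
We deduce both theorems from a uniqueness result. Write $\p_{t,y,a}$ for the law under which time starts at $t$, with $W_t=y$ and $I_t=a$. Call a path \emph{admissible} on a time interval if $I_s\le f(s)$ there. Let $\HH$ be the set of Borel functions $h:[0,\infty)\times\R^2\to[0,\infty)$ with $h(0,x,0)=1$ such that
\begin{itemize}
\item[(H1)] $h(t,y,a)=\E_{t,y,a}[h(s,W_s,I_s);\text{ admissible on }[t,s]]$ for all $s\ge t$;
\item[(H2)] $h$ is nondecreasing in $t$ and nonincreasing in $a$;
\item[(H3)] for every $\eps>0$, we have $h(t,y,a)\le C_\eps e^{(\lambda+\eps)t-\beta a}$ for all $t$, $y$ and $-t-1\le a\le\theta t$.
\end{itemize}
For $h\in\HH$, let $\mu^h$ be the law with density $\1_{E_t}h(t,W_t,I_t)$ with respect to $\p_x$ on each $\FF_t$.

\begin{thm}\label{thmUnique}
The law $\mu^h$ is the same for all $h\in\HH$.
\end{thm}

The proofs in~\cite{ALS,Sch} rest on sharp asymptotics for the probability of the conditioning event. No such asymptotics are available for general $f$. We also know of no monotonicity in $T$ for the pair $(W,I)$. Instead, we compare two independent candidates for the limit. Exchanging the two paths between two of their meeting times preserves the sum of their functionals and reverses an increment of the difference. By exchanging sparse random pieces, we show that the difference cannot tend to infinity. Whenever it is small, the two pasts can be exchanged altogether, so they have the same law. Switching paths at meeting times goes back to Karlin and McGregor~\cite{KM}, and the slow deformation is modelled on arguments of Mermin--Wagner type, cf.~\cite{Pfi}.

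Section~\ref{sec:est} shows that all limit points of the conditioned laws are of the form $\mu^h$. Section~\ref{sec:ratio} contains a ratio limit theorem for $h\in\HH$, and Section~\ref{sec:pair} sets up the exchanges. Theorems~\ref{thmUnique} and~\ref{thmMain} are proved in Section~\ref{sec:main}, and Theorem~\ref{thmL2} in Section~\ref{sec:L2}. Open questions are collected in Section~\ref{sec:open}.

\section{Estimates for the survival probabilities}\label{sec:est}

\subsection{Preliminaries}

We use the following standard facts, see~\cite[Chapters~XII and~XIII]{RS}. The function $\lambda(\cdot)$ is analytic, and $\lambda'(\gamma)=\int Q\phi_\gamma^2$ decreases strictly from $\infty$ to $0$. Each $\phi_\gamma$ is bounded, and $\phi_\gamma(y)$ is jointly continuous. The ground-state diffusion is positive recurrent with invariant density $\phi_\gamma^2$, and
\begin{equation}\label{tilt}
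\frac{\D\p_y^\gamma}{\D\p_y}\bigg|_{\FF_t}=e^{\lambda(\gamma)t-\gamma I_t}\,\frac{\phi_\gamma(W_t)}{\phi_\gamma(y)}.
\end{equation}
For $\vt>0$, define $\beta_\vt$ by $\lambda'(\beta_\vt)=\vt$ and put $J(\vt):=\lambda(\beta_\vt)-\vt\beta_\vt$. The function $J$ is positive and strictly decreasing.

For $t\ge1$, the kernel of $e^{-tH_\gamma}$ is at most $Ce^{-\lambda(\gamma)t}$. This follows by bounding the first and last half unit of time by the heat kernel. Together with a Gaussian estimate for $\p_y(|W_t-y|>Ct)$, it gives
\begin{equation}\label{FK}
\sup_y\E_ye^{-\gamma I_t}\le C(1+t)e^{-\lambda(\gamma)t},\qquad t\ge0,
\end{equation}
locally uniformly in $\gamma$.

The Malliavin derivatives of $W_t$ and $I_t$ are the functions $r\mapsto1$ and $r\mapsto\int_r^tQ'(W_s)\,\D s$ on $[0,t]$. By (Q), they are a.s.\ linearly independent. Hence $(W_t,I_t)$ has a Lebesgue density for $t>0$, by the Bouleau--Hirsch criterion~\cite[Theorem~2.1.2]{Nua}.

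Fix $K>\theta$ with $f(t)\le K(t+1)$ for all $t$. Below, $U$ denotes a compact interval. We often use that the time spent outside $U$ is at most the increment of $I$ divided by $\inf_{U^c}Q$.

Define
$$h_T(t,y,a):=\p_{t,y,a}(\text{admissible on }[t,T]),$$
which equals $1$ for $t>T$. This function satisfies (H2), as $f$ is nondecreasing. It satisfies (H1) for $s\le T$, and with ``$\ge$'' for all $s$. By the strong Markov property, these relations extend to bounded stopping times. By Fatou's lemma, ``$\ge$'' extends to finite ones.

\begin{lem}\label{lem:harnack}
For $\eta>0$, let $p_\eta(y',y)$ be the $\p_{y'}$-probability that $W$ hits $y$ before $I$ exceeds $\eta$. If $h\in\HH$ or $h=h_T$, then
$$h(t,y',a)\ge p_\eta(y',y)\,h(t,y,a+\eta).$$
The function $p_\eta$ is bounded away from $0$ on compact sets, and it tends to $1$ as $|y-y'|\to0$ within a compact set.
\end{lem}

\begin{proof}
Apart from the trivial case $h=h_T$, $t>T$, the right-hand side vanishes unless $a+\eta\le f(t)$. In that case, the paths counted by $p_\eta$ are admissible until they hit $y$. Stop there and use (H2). The properties of $p_\eta$ follow by considering paths that hit $y$ quickly and stay in a bounded set.
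\end{proof}

\subsection{A lower bound}

\begin{lem}\label{lem:lower}
Fix $U$ and $\theta_2\in(\theta/2,\theta)$. There is a $C$ such that, for all $T$, $s\ge C$, $y\in U$ and $\vt\in[\theta/2,\theta_2]$,
$$\p_x(E_T)\ge\exp\big(-J(\vt)s-Cs^{2/3}\big)\,h_T(s,y,\vt s).$$
In particular, taking $s=\max(T+1,C)$, we have $\p_x(E_T)\ge c\exp(-J(\theta_2)T-CT^{2/3})$ for some $c>0$.
\end{lem}

\begin{proof}
Put $s_1:=8s^{2/3}/\theta$, $s_2:=s-s_1$ and $\gamma:=\beta_\vt$. For the stationary ground-state diffusion with parameter $\gamma$ and small $|\eta|$, formula~\eqref{tilt} gives
$$\E\,e^{\eta(I_r-\vt r)}=e^{(\lambda(\gamma)-\eta\vt)r}\langle\phi_\gamma,e^{-rH_{\gamma-\eta}}\phi_\gamma\rangle\le e^{C\eta^2r}.$$
Take $\eta=\pm s^{-1/2}$ and a union bound over integers $r$. Since also $\int Q\phi_\gamma^2\le\theta$, there is a fixed compact interval $U_0$ such that, for large $s$, the event
$$A:=\{W_0,W_{s_2}\in U_0,\ |I_r-\vt r|\le s^{2/3}\text{ for all }r\le s_2\}$$
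has probability at least $1/2$. Thus $\p^\gamma_{y_0}(A)\ge1/2$ for some $y_0\in U_0$. By~\eqref{tilt},
\begin{equation}\label{tube}
\p_{y_0}(A)\ge\exp\big(-J(\vt)s-Cs^{2/3}\big).
\end{equation}

Since $I_r$ has no atoms, (F) provides $r,\kappa>0$ with $\p_x(E_r,\,I_r\le f(r)-2\kappa)>0$. Lemma~\ref{lem:harnack} then gives $\p_x(E_T)\ge c\,h_T(r,0,f(r)-\kappa)$. Choose $\eta\in(0,\theta/8)$ so small that $f(r)-\kappa+\eta(t-r)\le f(t)$ for all $t\ge r$. With probability at least $e^{-Cs_1}$, the path stays from time $r$ to time $s_1$ in a neighbourhood of $0$ on which $Q\le\eta$. Using Lemma~\ref{lem:harnack} again, we get, for large $s$,
$$\p_x(E_T)\ge e^{-Cs_1}h_T(s_1,y_0,\theta s_1/4+1).$$
From this state, let the path follow $A$. Then $I_t\le\vt t-1\le f(t)$ for $t\in[s_1,s]$, by the choice of $s_1$. Now~\eqref{tube} and a last application of Lemma~\ref{lem:harnack} finish the proof.
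\end{proof}

\subsection{An upper bound that is uniform in $T$}

Put $u_T:=h_T/\p_x(E_T)$.

\begin{prop}\label{prop:upper}
The functions $u_T$ satisfy (H3) with constants that do not depend on $T$.
\end{prop}

The idea is to stop the path at a slightly convex curve. Paths that reach this curve late must have changed their slope, and the cost of doing so beats the error term in Lemma~\ref{lem:lower}.

\begin{proof}
\textit{Step 1: Set-up.} Fix $\eps>0$. Choose $3\theta/4<\theta_1<\theta_2<\theta$ such that $\beta_1:=\beta_{\theta_1}$ satisfies
$$\lambda(\beta_1)-\lambda+\beta_1-\beta<\eps,\qquad\beta(\theta-\theta_1)<\eps.$$
Put $\Gamma(s):=\theta_1s-s^{7/8}$. By (H2), and since $\eps$ is arbitrary, it suffices to show
$$u_T(t,y,a)\le Ce^{\eps t}F,\qquad\text{where }F:=e^{\lambda t-\beta a+\eps(t+1)},$$
for large integers $t$ and $-t-1\le a\le\Gamma(t)$. All parameters $\gamma$ used below lie in $[\beta,\beta_1+o(1)]$ as $t\to\infty$. They therefore satisfy $e^{\lambda(\gamma)t-\gamma a}\le F$.

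If $t\ge T$, then $u_T\le1/\p_x(E_t)$. The claim then follows from Lemma~\ref{lem:lower}, because $e^{J(\theta_2)t}\le F$. So let $t<T$. Choose $\delta\in(0,1/8)$ with $3\delta\lambda(\beta_1)<J(\theta_1)-J(\theta_2)$, and $U$ with $\inf_{U^c}Q\ge(3K+2)/\delta$. Under $\p_{t,y,a}$, let
$$\tau:=T\wedge\inf\{s\ge t:W_s\in U,\ I_s\ge\Gamma(s)\}.$$
Then
$$u_T(t,y,a)=\E_{t,y,a}[u_T(\tau,W_\tau,I_\tau);\text{ admissible on }[t,\tau]].$$
We split this expectation according to $n:=\lfloor\tau\rfloor$. An admissible path spends at most time $\delta n$ outside $U$ before $\tau$. Hence
\begin{equation}\label{visit}
\text{every subinterval of $[t,n]$ longer than $\delta n$ contains a time $s$ with $I_s<\Gamma(s)$.}
\end{equation}

\textit{Step 2: Paths with $\tau=T$ or $I_\tau>\theta_2\tau$.} Here $u_T(\tau,W_\tau,I_\tau)\le\exp(J(\theta_2)n+Cn^{2/3})$ by Lemma~\ref{lem:lower}. With $m:=\max(t,(1-2\delta)n)$, we have $I_m\le\theta_1n$ by~\eqref{visit}. By~\eqref{FK} and Markov's inequality, this has probability at most
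$$Cn\,e^{\beta_1(\theta_1n-a)-\lambda(\beta_1)(m-t)}\le Cn\,F\,e^{-J(\theta_1)n+2\delta\lambda(\beta_1)n}.$$
By the choice of $\delta$, the sum of the contributions over $n$ is at most $CF$.

\textit{Step 3: The remaining paths.} Now $W_\tau\in U$ and $\Gamma(\tau)\le I_\tau\le\theta_2\tau$. We split further according to $\vt:=\lfloor I_\tau\rfloor/(n+1)$. This takes at most $Cn$ values, all of them in $[\theta_1-n^{-1/8}-C/n,\,\theta_2]$. By Lemma~\ref{lem:lower},
$$u_T(\tau,W_\tau,I_\tau)\le\exp(J(\vt)n+Cn^{2/3}).$$
Moreover, $I_n\le\vt n+C$. By~\eqref{FK} with $\gamma:=\beta_\vt$, this has probability at most $CnFe^{-J(\vt)n}$. So the values $n\le4t$ contribute at most $Ce^{\eps t}F$ in total.

If $n>4t$, then~\eqref{visit} gives an integer $m\in[n/4,n/2]$ with
$$I_m\le\Gamma(m+1)\le(\vt-c_0n^{-1/8})m,\qquad c_0:=(2^{1/8}-1)/2.$$
Apply~\eqref{FK} with parameter $\gamma+\eta$ on $[t,m]$ and with parameter $\gamma$ on $[m,n]$, where $\eta>0$. The probability of this bound on $I_m$ together with $I_n\le\vt n+C$ is then at most
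$$Cn^2F\exp\Big(-J(\vt)n-m\big[\lambda(\gamma+\eta)-\lambda(\gamma)-\eta\vt+\eta c_0n^{-1/8}\big]\Big).$$
The square bracket is at least $\eta c_0n^{-1/8}-C\eta^2$. If $\eta$ is a small multiple of $n^{-1/8}$, this is at least $cn^{-1/4}$. Summing over $m$, $\vt$ and $n>4t$, we get at most $CF\sum_nn^4\exp(Cn^{2/3}-cn^{3/4}/4)\le C'F$.
\end{proof}

\subsection{Limit points}

\begin{prop}\label{prop:compact}
Every sequence $T_k\to\infty$ has a subsequence along which $u_T$ converges pointwise to some $h\in\HH$. Along it, $\p_x(\,\cdot\mid E_T)\to\mu^h$ in total variation on every $\FF_t$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:upper} and (H2), the $u_T$ are uniformly bounded on each set $\{t\le n,\,a\ge-n\}$. Take a subsequence along which $u_T(n,y,a)$ converges for all $n\in\N$ and all rational $y,a$. Let $\overline u$ and $\underline u$ be the upper and lower limits along it. Applying Lemma~\ref{lem:harnack} twice, with a rational intermediate point close to $(y,a)$, we get
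$$\overline u(n,y,a+\eta)\le\underline u(n,y,a-\eta)\qquad\text{for all }y,a\in\R,\ \eta>0.$$
So, for each $n$ and $y$, the two limits agree for all but countably many $a$.

Now use (H1) for $u_T$ with $s=n>t$. Since $(W_n,I_n)$ has a density, bounded convergence shows that $u_T(t,y,a)$ converges everywhere. It also shows that the limit belongs to $\HH$. Finally, $\p_x(\,\cdot\mid E_T)$ has density $\1_{E_t}u_T(t,W_t,I_t)$ on $\FF_t$ for $t\le T$.
\end{proof}

\section{A ratio limit theorem}\label{sec:ratio}

In this section we show that, under $\mu^h$, the constraint is eventually felt only through the weight $e^{-\beta I}$. We call the following standard fact Hunt's lemma: if $X_m\to X$ a.s.\ and boundedly, then $\E[X_m\mid\FF_m]\to\E[X\mid\FF_\infty]$ a.s.

\begin{prop}\label{prop:ratio}
Let $h\in\HH$.
\begin{itemize}
\item[(a)] $\mu^h$-almost surely, $f(t)-I_t\to\infty$ and, as $n\to\infty$ through the integers,
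$$R_n(b):=\frac{h(n,W_n,I_n+b)}{h(n,W_n,I_n)}\to e^{-\beta b}\qquad\text{for all }b\in\R.$$
\item[(b)] $h(t,y,a+b)\le e^{-\beta b}h(t,y,a)$ for all $t,y,a$ and all $b\ge0$.
\end{itemize}
\end{prop}

\begin{proof}
By (H2), it suffices to consider a fixed rational $b$.

\textit{Step 1: The limit exists.} If $b<0$, then $R_n(b)$ is a nonnegative supermartingale by (H1), so it converges. If $b>0$, then
$$R^m_n:=R_n(b)\,\1\{I_s+b\le f(s)\text{ for all }s\in[m,n]\},\qquad n\ge m,$$
is a $[0,1]$-valued martingale with $R_m^m=R_m(b)$. Its limit $R^m_\infty$ is nondecreasing in $m$. By Hunt's lemma,
\begin{equation}\label{hunt}
R_m(b)=\E^{\mu^h}[R^m_\infty\mid\FF_m]\to\sup_kR^k_\infty\qquad\text{a.s.}
\end{equation}

\textit{Step 2: The relative entropy is small.} The density of $\mu^h$ with respect to $\p_x^\beta$ on $\FF_t$ is
$$M_t:=\1_{E_t}h(t,W_t,I_t)\,e^{\beta I_t-\lambda t}\phi(x)/\phi(W_t).$$
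The relative entropy $\mathrm{Ent}(t):=\E^{\mu^h}\log M_t$ is nondecreasing. We claim that
\begin{equation}\label{ent}
\liminf_{t\to\infty}\mathrm{Ent}(t)/t=0.
\end{equation}
Let $\delta>0$, and take a large $t$ with $f(t)\le(\theta+\delta)t$. For a suitable $U$ depending only on $\delta$, every admissible path visits $U$ during $[(1-\delta)t,t]$. At the first such visit $\sigma$, we have $I_\sigma\le\theta\sigma+(\theta+1)\delta t$. So (H2) and (H3) give $\log M_\sigma\le C\delta t+C_\delta$, with $C$ independent of $\delta$. Since $\mathrm{Ent}((1-\delta)t)\le\E^{\mu^h}\log M_\sigma$, the claim follows.

\textit{Step 3: Identification of the limit.} Let $\kappa>0$ and choose $U$ with $\inf_{U^c}Q\ge K/\kappa$. By~\eqref{tilt} and~\eqref{FK}, $\E_y^\beta e^{-I_L}\to0$ as $L\to\infty$, uniformly in $y\in U$. So we can choose $L\geq1$, and then $N$, such that
$$\p^\beta_y\big(|W_s|\le N,\ |b|+1\le I_s\le N\big)\ge1-\kappa,\qquad y\in U,\ s\in[L,L+1].$$
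Averaging over $m\in[t/4,t/2]$ and using~\eqref{ent}, we find real numbers $m\to\infty$ with
$$\mu^h(W_m\notin U)\le7\kappa,\qquad\mathrm{Ent}(m+L+1)-\mathrm{Ent}(m)\to0.$$
Put $n:=\lfloor m+L+1\rfloor$. Let $\hat\mu$ be the law that follows $\mu^h$ until time $m$ and the ground-state diffusion afterwards. By Pinsker's inequality,
\begin{equation}\label{pinsker}
\E^{\hat\mu}|M_n/M_m-1|\to0.
\end{equation}
On $\{M_m>0\}$, we have $M_n/M_m=\1_{E_n}g(I_n-I_m)$, where
$$g(a):=\frac{h(n,W_n,I_m+a)\,\phi(W_m)}{h(m,W_m,I_m)\,\phi(W_n)}\,e^{\beta a-\lambda(n-m)}.$$

Under $\hat\mu$, given $\FF_m$ and $W_n$, the path on $[m,n]$ is a Brownian bridge weighted by $e^{-\beta(I_n-I_m)}$. Since $\inf Q=0$ and $\sup Q=\infty$, the conditional law of $I_n-I_m$ charges every open interval in $(0,\infty)$. For a fixed interval, the mass is bounded below uniformly in $W_m\in U$, $|W_n|\le N$ and $n-m\in[L,L+1]$, by lower semicontinuity and compactness.

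Fix $\eta\in(0,1/2)$. By~\eqref{pinsker}, the following holds with $\hat\mu$-probability at least $1-8\kappa-o(1)$. We have $|b|+1\le I_n-I_m\le N$, and each interval $(j\eta,(j+1)\eta)\subseteq(0,N+|b|+1)$ contains a point at which $|g-1|<\eta$. As $e^{-\beta a}g(a)$ is nonincreasing, this forces $g=1+O(\eta)$ on $[1,N+|b|]$. Hence
$$e^{\beta b}R_n(b)=\frac{g(I_n-I_m+b)}{g(I_n-I_m)}=1+O(\eta).$$
By~\eqref{pinsker}, the same holds with $\mu^h$-probability at least $1-8\kappa-o(1)$. Since $\eta$ and $\kappa$ are arbitrary, the limit from Step~1 equals $e^{-\beta b}$.

\textit{Step 4: Conclusion.} Let $b>0$. By~\eqref{hunt}, $\sup_kR^k_\infty=e^{-\beta b}>0$, so $f(t)-I_t\ge b$ eventually. This proves (a). Also, $R_0(b)=\E^{\mu^h}R^0_\infty\le e^{-\beta b}$, which is (b) for the state $(0,x,0)$. The argument applies equally to the $h$-transform started from any state with $h(t,y,a)>0$. At the other states, (b) follows from (H2).
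\end{proof}

\section{Exchanging pieces of two paths}\label{sec:pair}

Let $h\in\HH$, and let $(W,\bar W)$ have law $\bP:=\mu^h\otimes\mu^{\bar h}$. We allow two choices for the second factor. Either $\bar h\in\HH$, or $\bar h(t,y,a)=e^{\lambda t-\beta a}\phi(y)/\phi(x)$ and there is no constraint on $\bar W$. In the second case, $\mu^{\bar h}=\p_x^\beta$, and Lemma~\ref{lem:harnack} and Proposition~\ref{prop:ratio} hold with $f\equiv\infty$.

Let $\bar I$ be the functional of $\bar W$, and put $D:=I-\bar I$. Fix $U\ni x$ with $Q\ge3K$ outside $U$. Define $\rho_0:=0$ and
$$\rho_i:=\inf\{t\ge\rho_{i-1}+1:\ W_t=\bar W_t\in U,\ |D_t-D_{\rho_{i-1}}|\ge1\}.$$
We call $[\rho_{i-1},\rho_i)$ the $i$-th \emph{block}. Let $\xi_i$ and $\zeta_i$ be the increments of $D_t$ and of $t+I_t+\bar I_t$ over it, so that $1\le|\xi_i|\le\zeta_i$. Let $\GG_i$ be the $\sigma$-field of the pair up to time $\rho_i$.

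\begin{lem}\label{lem:blocks}
All $\rho_i$ are $\bP$-a.s.\ finite. There are $c>0$ and $\GG_i$-measurable variables $\Xi_i$ with $\sup_i\Xi_i<\infty$ a.s.\ and
$$\bE[e^{c\zeta_{i+1}}\mid\GG_i]\le\Xi_i.$$
\end{lem}

\begin{proof}
\textit{Step 1: Two ground-state diffusions.} Let $\bP^\beta$ be the law of two independent ground-state diffusions started at the same point of $U$. By~\eqref{tilt}, $\E^\beta_ye^{\beta I_t}\le Ce^{\lambda t}$ for $y\in U$. So $\bP^\beta(I_t+\bar I_t>K_1t)\le Ce^{-t}$ for some $K_1$. Off this event, the pair spends at least half of $[0,t]$ in a fixed compact set.

From any point of this set, the following has probability at least $p>0$: at some moment between one and two time units later, the paths meet in $U$, and $D$ has by then moved by at least $1$ in a prescribed direction. This follows from the support theorem and compactness. Successive trials give $\bP^\beta(\rho_1>t)\le Ce^{-t}+(1-p)^{t/4-2}$. Hence, for some $c>0$, uniformly in the starting point,
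\begin{equation}\label{reftail}
\bE^\beta e^{2c\zeta_1}\le C.
\end{equation}

\textit{Step 2: Change of measure.} Put
$$h^*(t,y,a):=\sum_{k\ge0}e^{-(\lambda+c/2)k}h(t+k,y,a-1),$$
and define $\bar h^*$ in the same way. By (H3), $h^*(0,x,0)<\infty$. As $f$ is nondecreasing, each summand satisfies (H1) with ``$\ge$''. Therefore
$$\Xi'_i:=\frac{h^*}{h}(\rho_i,W_{\rho_i},I_{\rho_i})\,\frac{\bar h^*}{\bar h}(\rho_i,\bar W_{\rho_i},\bar I_{\rho_i})\,\1_{\{\rho_i<\infty\}}$$
is a nonnegative $\bP$-supermartingale. In particular, it is a.s.\ bounded. By Proposition~\ref{prop:ratio}(b), (H2) and Lemma~\ref{lem:harnack},
$$h(t+r,y',a+z)\le Ce^{(\lambda+c/2)r-\beta z}h^*(t,y,a),\qquad y,y'\in U,\ r,z\ge0,$$
and likewise for $\bar h$.

Let $\tau\ge\rho_i$ be a stopping time at which both paths lie in $U$. Given $\GG_i$, and on $\{\tau<\infty\}$, the last display and~\eqref{tilt} show that the density of $\bP$ with respect to $\bP^\beta$ up to time $\tau$ is at most $C\,\Xi'_i\,e^{c(\tau-\rho_i)}$.

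First let $\tau$ be the first time after $\rho_i+r$ at which both paths lie in $U$. It is $\bP$-a.s.\ finite, because each path spends asymptotically at most a third of its time outside $U$. Then
$$\bP(\rho_{i+1}=\infty\mid\GG_i)\le\bP(\rho_{i+1}>\tau\mid\GG_i)\le C\,\Xi_i'\,\bE^\beta[e^{c\zeta_1};\zeta_1>r],$$
which tends to $0$ as $r\to\infty$. Now take $\tau=\rho_{i+1}$ and use~\eqref{reftail}. This proves the lemma with $\Xi_i:=C\,\Xi_i'$.
\end{proof}

For a finite set $S\subset\N$, let $\Phi_S$ be the map that exchanges $W$ and $\bar W$ on the blocks with index in $S$. It is an involution. It leaves $I+\bar I$ and all $\rho_i$ and $\zeta_i$ unchanged, and it changes the sign of $\xi_i$ exactly for $i\in S$. Let $A_S$ be the event that both paths of $\Phi_S(W,\bar W)$ are admissible at all times.

\begin{lem}\label{lem:swap}
For every measurable $G\ge0$, we have $\bE[G\circ\Phi_S;A_S]\le\bE[G]$.
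\end{lem}

\begin{proof}
By the strong Markov property, exchanging the paths from time $\rho_i$ on preserves $\p_x\otimes\p_x$. Hence so does $\Phi_S$, which is a composition of such maps. Let $k:=\max S$, and let $L_n$ be the density of $\bP$ with respect to $\p_x\otimes\p_x$ up to time $n$. If $G$ depends only on a bounded time interval, then, for large $n$,
$$\bE[G;\rho_k\le n]=(\E_x\otimes\E_x)[(GL_n)\circ\Phi_S;\rho_k\le n]\ge\bE\Big[G\circ\Phi_S\cdot\frac{L_n\circ\Phi_S}{L_n};\,A_S,\,\rho_k\le n\Big].$$
After time $\rho_k$, the map $\Phi_S$ does not change the paths. It replaces $(I,\bar I)$ by $(I-\Delta,\bar I+\Delta)$ with $\Delta:=\sum_{i\in S}\xi_i$. By Proposition~\ref{prop:ratio}(a), $L_n\circ\Phi_S/L_n\to e^{\beta\Delta}e^{-\beta\Delta}=1$ on $A_S$. Fatou's lemma gives the claim for such $G$. An inequality between finite measures extends from a generating algebra to the $\sigma$-field, so the claim holds for all $G$.
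\end{proof}

\begin{lem}\label{lem:lln}
Almost surely, the total variation distance between the conditional laws of $\xi_{i+1}$ and $-\xi_{i+1}$ given $\GG_i$ tends to $0$. Moreover, almost surely,
$$\sum_{i\le n}\zeta_i^3=O(n),\qquad\sum_{i\le n}\xi_i=o(n),\qquad\sum_{i\le n}\xi_i|\xi_i|=o(n).$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:swap}, the distance is at most $\bP(A_{\{i+1\}}^c\mid\GG_i)$. The exchange changes $I$ and $\bar I$ by at most $\zeta_{i+1}$. So, for every $N$, this probability is at most
$$\Xi_ie^{-cN}+\bP(\text{one of the paths comes within $N$ of its constraint after }\rho_i\mid\GG_i).$$
The last term tends to $0$ by Proposition~\ref{prop:ratio}(a) and Hunt's lemma. This proves the first claim. Together with Lemma~\ref{lem:blocks}, it shows that the conditional means of $\xi_{i+1}$ and $\xi_{i+1}|\xi_{i+1}|$ tend to $0$. The conditional moments of $\zeta_{i+1}$ of any fixed order are a.s.\ bounded in $i$. The strong law for martingales now gives the three estimates.
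\end{proof}

\section{Proofs of Theorems~\ref{thmUnique} and~\ref{thmMain}}\label{sec:main}

The next proposition is the core of the argument.

\begin{prop}\label{prop:rec}
If $h,\bar h\in\HH$, then $\liminf_{i\to\infty}|D_{\rho_i}|<\infty$ holds $\bP$-almost surely.
\end{prop}

\begin{proof}
\textit{Step 1: Reduction to continuous time.} Let $Z_i:=\exp(-c|D_{\rho_i}|/2)$, with $c$ from Lemma~\ref{lem:blocks}. On the event $\{|D_{\rho_i}|\to\infty\}$, Lemmas~\ref{lem:blocks} and~\ref{lem:lln} and $|\xi_{i+1}|\ge1$ give
$$\liminf_{i\to\infty}\bE[Z_{i+1}\mid\GG_i]/Z_i\ge\cosh(c/2)>1.$$
On this event, the martingale $Z_n-\sum_{i<n}(\bE[Z_{i+1}\mid\GG_i]-Z_i)$ is therefore bounded above. It has bounded increments, so it converges, and hence $\sum_iZ_i<\infty$.

Since $\bP(\zeta_{i+1}>|D_{\rho_i}|/2\mid\GG_i)\le\Xi_iZ_i$, the conditional Borel--Cantelli lemma shows that $\zeta_{i+1}\le|D_{\rho_i}|/2$ eventually. Thus $|D_t|\to\infty$ in continuous time. By continuity and symmetry, it remains to show that $\mathcal T:=\{D_t\to+\infty\}$ is a null event.

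\textit{Step 2: A random deformation.} Fix integers $\ell<n$. For $t\ge\rho_\ell$, let $i(t)$ be the index of the block containing $t$. Put
$$v_t:=\sum_{\ell<j\le i(t)\wedge n}\xi_j^2,\qquad\Lambda:=\inf_{t\ge\rho_\ell}\frac{D_t}{v_t},\qquad m:=\inf_{t\ge\rho_\ell}\min\{D_t,\,f(t)-I_t\}.$$
On $\mathcal T$, we have $m\to\infty$ as $\ell\to\infty$. Once $m>0$, we also have $0<\Lambda\le D_{\rho_n}/(n-\ell)$, which tends to $0$ as $n\to\infty$ by Lemma~\ref{lem:lln}.

Given a pair of paths $\omega$ and $\eps>0$, choose $S\subseteq\{\ell+1,\dots,n\}$ at random, by including each $j$ independently with probability $\tanh(\eps\xi_j^+)$. Write $\pi_\eps(\omega,S)$ for the probability of $S$. The map $\Phi_S$ replaces $D_t$ by $D_t-\Delta_t$, say.

We claim the following for almost every $\omega\in\mathcal T$. If $\ell$ is large, and $n$ is large given $\ell$, then for every $\eps\in[\frac54\Lambda,\frac32\Lambda]$ we have, with $\pi_\eps$-probability at least $1/2$,
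\begin{equation}\label{shift}
|\Delta_t-\eps v_t|\le\tfrac1{50}(m+\eps v_t)\qquad\text{for all }t\ge\rho_\ell.
\end{equation}

To prove this, put
$$w_i:=m+\eps(i\wedge n-\ell),\qquad X_i:=2\sum_{j\in S,\,j\le i}\xi_j.$$
Then $w_{i(t)}\le m+\eps v_t$. Also, $\Delta_t=X_{i(t)}$ unless $i(t)\in S$, in which case the two differ by at most $2\zeta_{i(t)}$. Let $C_1=C_1(\omega)$ satisfy $\sum_{j\le i}\zeta_j^3\le C_1i$ for all $i$.

Since $0\le u-\tanh u\le u^2$ for $u\ge0$, the $\pi_\eps$-mean of $X_i$, for $i\le n$, differs from $\eps\sum_{\ell<j\le i}\xi_j^2$ by at most
$$\eps\Big|\sum_{\ell<j\le i}\xi_j|\xi_j|\Big|+2C_1\eps^2i.$$
By Lemma~\ref{lem:lln}, and since $\eps\to0$ as $n\to\infty$, this is at most $w_i/200$ for all $i$ once $n$ is large. Next, summation by parts gives
$$\Sigma:=\sum_{\ell<j\le n}\frac{\eps\zeta_j^3}{w_j^2}\le C_1\Big(\frac{\eps\ell}{m^2}+\frac1m\Big).$$
By the H\'ajek--R\'enyi inequality, the probability that some $X_i$ deviates from its mean by more than $w_i/200$ is at most $C\Sigma$. By a union bound, so is the probability that $2\zeta_j>w_j/100$ for some $j\in S$. Here $C$ is an absolute constant. As $\Sigma$ is small for large $\ell$ and then large $n$, the claim follows.

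\textit{Step 3: The deformed paths.} Suppose that~\eqref{shift} holds. Since $m\le D_t$ and $\eps v_t\le\frac32D_t$, we get
$$|\Delta_t-\eps v_t|\le D_t/20,\qquad-m\le\Delta_t\le2D_t.$$
The new functionals are $I_t-\Delta_t/2\le I_t+m\le f(t)$ and $\bar I_t+\Delta_t/2\le I_t\le f(t)$. So $A_S$ occurs. The function $v$ is not changed by $\Phi_S$, and therefore
$$\Lambda\circ\Phi_S\in\big[\tfrac{19}{20}\Lambda-\eps,\ \tfrac{21}{20}\Lambda-\eps\big]\subseteq\big[-\tfrac38\eps,\,-\tfrac18\eps\big].$$
Let $\mathcal R$ be the set of all $(\omega,\eps)$ with
$$\omega\in\mathcal T,\qquad-\tfrac38\eps\le\Lambda\le-\tfrac18\eps,\qquad\eps|D_{\rho_\ell}|\le1,\qquad8\eps\sum_{\ell<j\le n}|\xi_j|^3\le v_{\rho_n}.$$
In the situation of Step~2, the last two conditions hold for large $n$, and $\Phi_S$ does not affect them. Hence $(\Phi_S\omega,\eps)\in\mathcal R$. It follows that
$$\Psi_{\ell,n}(\omega):=\int_0^\infty\sum_S\pi_\eps(\omega,S)\,\1_{A_S}(\omega)\,\1_{\mathcal R}(\Phi_S\omega,\eps)\,\frac{\D\eps}\eps$$
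satisfies
\begin{equation}\label{Psi}
\liminf_{\ell\to\infty}\liminf_{n\to\infty}\Psi_{\ell,n}\ge\tfrac12\log\tfrac65\qquad\text{a.s.\ on }\mathcal T.
\end{equation}

\textit{Step 4: Counting preimages.} By Lemma~\ref{lem:swap},
$$\bE\,\Psi_{\ell,n}\le\bE\int_0^\infty\1_{\mathcal R}(\omega,\eps)\sum_S\pi_\eps(\Phi_S\omega,S)\,\frac{\D\eps}\eps.$$
The inner sum factorizes:
$$\sum_S\pi_\eps(\Phi_S\omega,S)=\prod_{\ell<j\le n}\big(1-\tanh(\eps\xi_j)\big)=\frac{\exp(-\eps(D_{\rho_n}-D_{\rho_\ell}))}{\prod_{\ell<j\le n}\cosh(\eps\xi_j)}.$$
On $\mathcal R$, we have $D_{\rho_n}\ge-\frac38\eps v_{\rho_n}$. Using $\log\cosh u\ge u^2/2-|u|^3$, we see that the last expression is at most
$$\exp\big(1+(\tfrac38-\tfrac12+\tfrac18)\eps^2v_{\rho_n}\big)=e.$$
For fixed $\omega$, the set $\mathcal R$ confines $\eps$ to $[\frac83|\Lambda|,8|\Lambda|]$ and requires $\Lambda<0$. Thus
$$\bE\,\Psi_{\ell,n}\le e\log3\cdot\bP\Big(\mathcal T\cap\Big\{\inf_{t\ge\rho_\ell}D_t<0\Big\}\Big).$$
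The right-hand side does not depend on $n$ and tends to $0$ as $\ell\to\infty$. By~\eqref{Psi} and Fatou's lemma, $\bP(\mathcal T)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmUnique}]
Let $h,\bar h\in\HH$, $F\in\FF_t$ and $\eta>0$. By Proposition~\ref{prop:rec}, there is an $N$ with $\bP(\liminf_i|D_{\rho_i}|<N)\ge1-\eta$. By Proposition~\ref{prop:ratio}(a), there is an $s\ge t$ such that, with probability at least $1-\eta$, both $I$ and $\bar I$ stay below $f-N$ after time $s$.

Let $\nu$ be the first $i$ with $\rho_i\ge s$ and $|D_{\rho_i}|\le N$. Put $S_i:=\{1,\dots,i\}$. The event $\{\nu=i\}$ is invariant under $\Phi_{S_i}$. On it, $\Phi_{S_i}$ exchanges the whole paths up to time $\rho_i$ and shifts both functionals by at most $N$ afterwards. Hence $\sum_i\bP(\{\nu=i\}\cap A_{S_i})\ge1-2\eta$. By Lemma~\ref{lem:swap},
$$\mu^{\bar h}(F)-2\eta\le\sum_i\bP(\bar W\in F,\ \nu=i,\ A_{S_i})\le\sum_i\bP(W\in F,\ \nu=i)\le\mu^h(F).$$
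Now let $\eta\to0$ and interchange $h$ and $\bar h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
The convergence follows from Proposition~\ref{prop:compact} and Theorem~\ref{thmUnique}, with $\mu=\mu^h$ for any $h\in\HH$. For (a) and (b), we apply Section~\ref{sec:pair} to $\bP=\mu\otimes\p_x^\beta$.

(a) Lemma~\ref{lem:lln} and $\rho_n\ge n$ give $D_t=o(t)$. By the ergodic theorem, $\bar I_t/t\to\int Q\phi^2=\theta$. So $I_t/t\to\theta$. The second claim is part of Proposition~\ref{prop:ratio}(a).

(b) Let $S$ be the set of indices of the blocks that meet $[s,s+L]$. Each half-open unit interval contains at most one $\rho_i$, so $|S|\le L+2$. A block in $S$ that begins before time $s-k$ has $\zeta_j\ge k$. Thus Lemma~\ref{lem:blocks} gives
$$\bP\Big(\sup_i\Xi_i\le N,\ \max_{j\in S}\zeta_j>r\Big)\le N(L+2)\sum_{k\ge0}e^{-c\max(r,k)}.$$
So $\sum_{j\in S}\zeta_j$ is tight as $s\to\infty$. Since $f(t)-I_t\to\infty$, we conclude that $\bP(A_S)\to1$. The set $S$ is not changed by exchanges. Applying Lemma~\ref{lem:swap} to each of its possible values, we see that the laws of $W$ and $\bar W$ on $[s,s+L]$ are within total variation distance $\bP(A_S^c)$. Finally, the law of $\bar W_s$ converges in total variation to $\phi^2(y)\,\D y$.

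(c) If $\p^\beta_x(E_\infty)>0$, then a multiple of
$$e^{\lambda t-\beta a}\phi(y)\,\p^\beta_y\big(a+I_r\le f(t+r)\text{ for all }r\ge0\big)$$
belongs to $\HH$, and its transform is $\p_x^\beta(\,\cdot\mid E_\infty)$. Otherwise, the singularity follows from $\mu(E_\infty)=1$.
\end{proof}

\section{Proof of Theorem~\ref{thmL2}}\label{sec:L2}

Here $\beta=1/(8\theta^2)$, $\lambda=1/(4\theta)$, and $\phi(y)$ is a multiple of $e^{-y^2/(4\theta)}$. Work under $\p_y^\beta$, and put $Y_t:=z+\theta t-I_t$ and $\tau:=\tau_z$. By It\^o's formula, $N_t:=Y_t-\theta W_t^2$ is a martingale with $\langle N\rangle_t=4\theta^2I_t\sim4\theta^3t$.

\textit{Step 1: The harmonic function.} Let $\sigma_0$ be the first zero of $W$, and $\sigma_{k+1}$ the first zero after $\sigma_k+1$. Then $Y_{\sigma_k}=N_{\sigma_k}$ is a nondegenerate centered random walk, so $\tau<\infty$. The variables
$$O_k:=\sup_{\sigma_k\le t\le\sigma_{k+1}}\big(W_t^2+|Y_t-Y_{\sigma_k}|\big)$$
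are i.i.d.\ and have all moments.

We use two classical facts on nondegenerate centered random walks with finite variance, see~\cite[Chapters~XII and~XVIII]{Fel}. First, the expected number of visits to $[j,j+1)$ before the walk becomes negative is at most $C(1+j)$, uniformly in the starting point. Second, starting from $z\ge0$, the walk stays nonnegative for $k$ steps with probability at most $C(1+z)/\sqrt k$.

If $\sigma_k\le\tau<\sigma_{k+1}$, then the walk is nonnegative up to step $k$, and $O_k\ge\max(Y_{\sigma_k},W_\tau^2)$. So the first fact gives, uniformly in $z$,
\begin{equation}\label{overshoot}
\E_y^\beta W_\tau^2\le\E_y^\beta\sup_{t\le\sigma_0}W_t^2+C\sum_{j\ge0}(1+j)\,\E^\beta[O_0;O_0\ge j]\le C(1+y^2).
\end{equation}
The second fact, together with Chebyshev's inequality for $\sigma_k$, gives $\p^\beta_x(\tau_{z_0}\ge t)\le C/\sqrt t$.

By optional stopping at $t\wedge\tau$ and the Cauchy--Schwarz inequality,
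$$V(y,z)=\lim_{t\to\infty}\E^\beta_y[N_t;\tau\ge t]=\lim_{t\to\infty}\E_y^\beta[Y_t;\tau\ge t].$$
Hence $V$ is nonnegative and nondecreasing in $z$. The definition of $V$, optional stopping and the Markov property give $V(y,z)=\E^\beta_y[V(W_t,Y_t);\tau\ge t]$. Since $V(y,z)\ge z-\theta y^2$, the paths that go to $0$ and stay close to it, as in the proof of Lemma~\ref{lem:lower}, show that $V(x,z_0)>0$.

Put $V(y,z):=0$ for $z<0$. By~\eqref{tilt} and~\eqref{overshoot}, the function
$$h(t,y,a):=e^{\lambda t-\beta a}\,\frac{\phi(y)\,V(y,f(t)-a)}{\phi(x)\,V(x,z_0)}$$
belongs to $\HH$. The formula for $\mu$ now follows from Theorem~\ref{thmUnique}.

\textit{Step 2: The scaling limit.} Take $z=z_0$. For $L>z_0$, let $T_L:=\inf\{t:Y_t\ge L\}$. By~\eqref{overshoot},
$$\mu(T_L>t)\le C\,\E_x^\beta[L+1+W_t^2;\tau\ge t]\le C(L+1)t^{-1/2}+Ct^{-1/4}.$$
For $L=\delta\sqrt n$ and $t=\delta n$, this is at most $C\sqrt\delta+o(1)$. At time $T_L$, we have $Y=L$ and $W^2\le\theta$, because the derivative of $Y$ is nonnegative there.

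So consider a start from $(y_n,\delta\sqrt n)$ with $y_n^2\le\theta$. Under $\p^\beta_{y_n}$, the martingale central limit theorem shows that $Y_{n\cdot}/\sqrt n$ converges weakly to $\hat Y:=\delta+2\theta^{3/2}B$. By~\eqref{overshoot}, the densities
$$\1_{\{\tau\ge nt\}}\frac{V(W_{nt},Y_{nt})}{V(y_n,\delta\sqrt n)}$$
converge in law, jointly with the paths, to $\1\{\min_{[0,t]}\hat Y>0\}\,\hat Y_t/\delta$. All these densities, including the limit, have mean $1$, so they are uniformly integrable. Hence, under the $V$-transform, $Y_{n\cdot}/\sqrt{4\theta^3n}$ converges to a three-dimensional Bessel process started at $\delta/(2\theta^{3/2})$.

Before time $T_L$, we have $0\le Y\le\delta\sqrt n$. The strong Markov property at $T_L$ and the limit $\delta\to0$ complete the proof.\hfill\qed

\section{Remarks on possible extensions}\label{sec:open}

\paragraph{Faster growing budgets.} Our theorems do not cover $f(t)=t^\alpha$ with $1<\alpha\le2$. We expect the limit to exist in this case, too. However, the natural size of a block then grows with time, so Lemma~\ref{lem:blocks} would need a scale-invariant substitute.

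\paragraph{Higher dimensions.} Dimension one is essential in two places: Brownian motion hits points in Lemma~\ref{lem:harnack}, and two independent paths meet in Section~\ref{sec:pair}. In $\R^d$, the parabolic Harnack inequality and approximate exchanges are natural replacements. We have not carried this out.

\paragraph{Sharp asymptotics.} Our method gives no asymptotic formula for $\p_x(E_T)$. In the setting of Theorem~\ref{thmL2}, the analogy with random walks suggests the order $T^{-3/2}e^{-T/(8\theta)}$. This is not proved here.

\begin{thebibliography}{99}
\bibitem{ADW} F.~Aurzada, Y.~Dutta, M.~Wiegand. Brownian motion with drift conditioned to have restricted $L^2$-norm. arXiv:2610.12354.
\bibitem{ALS} F.~Aurzada, M.~Lifshits, D.~T.~Schickentanz. Brownian motion conditioned to have restricted $L_2$-norm. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 62 (2026), 941--955. arXiv:2312.12982.
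\bibitem{ALW} F.~Aurzada, M.~Lifshits, M.~Wiegand. Ornstein--Uhlenbeck process conditioned to have restricted $L_2$-norm. arXiv:2608.21090.
\bibitem{BB} I.~Benjamini, N.~Berestycki. An integral test for the transience of a Brownian path with limited local time. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 539--558.
\bibitem{BBT} Q.~Berger, L.~B\'ethencourt, C.~Tardif. Persistence problems for additive functionals of one-dimensional Markov processes. arXiv:2304.09034.
\bibitem{BD} J.~Bertoin, R.~A.~Doney. On conditioning a random walk to stay nonnegative. \emph{Ann. Probab.} 22 (1994), 2152--2167.
\bibitem{DSTW} D.~Denisov, A.~Sakhanenko, S.~Terveer, V.~Wachtel. Random walks with square-root boundaries: the case of exact boundaries $g(t)=c\sqrt{t+b}-a$. arXiv:2501.04554.
\bibitem{DSW} D.~Denisov, A.~Sakhanenko, V.~Wachtel. First-passage times for random walks with nonidentically distributed increments. \emph{Ann. Probab.} 46 (2018), 3313--3350.
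\bibitem{Doo} J.~L.~Doob. Conditional Brownian motion and the boundary limits of harmonic functions. \emph{Bull. Soc. Math. France} 85 (1957), 431--458.
\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.
\bibitem{GLL} I.~Grama, R.~Lauvergnat, \'E.~Le~Page. Limit theorems for Markov walks conditioned to stay positive under a spectral gap assumption. \emph{Ann. Probab.} 46 (2018), 1807--1877.
\bibitem{KM} S.~Karlin, J.~McGregor. Coincidence probabilities. \emph{Pacific J. Math.} 9 (1959), 1141--1164.
\bibitem{Kni} F.~B.~Knight. Brownian local times and taboo processes. \emph{Trans. Amer. Math. Soc.} 143 (1969), 173--185.
\bibitem{KS} M.~Kolb, M.~Savov. Transience and recurrence of a Brownian path with limited local time. \emph{Ann. Probab.} 44 (2016), 4083--4132.
\bibitem{Nua} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer, 2006.
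\bibitem{Pfi} C.-E.~Pfister. On the symmetry of the Gibbs states in two dimensional lattice systems. \emph{Comm. Math. Phys.} 79 (1981), 181--188.
\bibitem{RS} M.~Reed, B.~Simon. \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.
\bibitem{Sch} T.~Schmidt. Conditioned Brownian motion and local equivalence of path ensembles. arXiv:2608.19744.
\end{thebibliography}
\end{document}
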